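\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gt}{gt}
\DeclareMathOperator{\OSpec}{OSpec}
\DeclareMathOperator{\depth}{depth}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\setlist[enumerate,1]{label={(\roman*)}}

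\title{Orlov spectra of discrete cluster categories and their completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murphy shows that the Orlov spectrum of the Paquette--Y{\i}ld{\i}r{\i}m completion of a discrete cluster category with $n\geq 2$ accumulation points is contained in $\{1,\dots,2n-2\}$. We prove that all of these values occur, and that the spectrum of the discrete cluster category itself is $\{1,\dots,n-1\}$. More generally, we compute the spectrum when any set of accumulation points is added. We also determine the generation time of an arbitrary generator up to an error of one, and that of a non-crossing tree exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How many cones does it take to build a triangulated category from one of its objects? The answer, the generation time, depends on the object. Its minimum is the dimension of Rouquier \cite{Rouquier}, and the set of all its finite values is the Orlov spectrum \cite{Orlov}. Orlov asked, for derived categories of coherent sheaves, whether this set is bounded and whether it is an interval. Both questions make sense for any triangulated category, but complete computations are scarce, since they require control over all generators at once. Ballard, Favero and Katzarkov \cite{BFK} show that the spectrum of the derived category of a quiver of type $A_n$ is $\{0,\dots,n-1\}$, whereas the spectra of singularity categories of type $A$ usually have gaps.

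We consider categories of infinite type $A$. The discrete cluster category $\cC_n$ of Igusa and Todorov \cite{IT} is modelled by arcs in a disc whose marked boundary points form $n$ copies of $\bZ$, separated by $n$ accumulation points. Paquette and Y{\i}ld{\i}r{\i}m \cite{PY} construct a completion $\overline{\cC}_n$ in which arcs may also end at the accumulation points. Murphy \cite{Murphy} classifies the generators of $\overline{\cC}_n$, shows that its Rouquier dimension is $1$, computes the spectrum of $\overline{\cC}_1$, and proves that
\[
\OSpec\overline{\cC}_n\subseteq\{1,\dots,2n-2\}\qquad\text{for }n\geq 2.
\]
This leaves open whether the bound is attained and whether there are gaps. We settle both questions, along with their analogues for $\cC_n$.

\begin{theorem}[Corollary~\ref{C:main}]
For all $n\geq 2$ we have
\[
\OSpec\cC_n=\{1,\dots,n-1\}\qquad\text{and}\qquad\OSpec\overline{\cC}_n=\{1,\dots,2n-2\}.
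\]
\end{theorem}

Both are instances of Theorem~\ref{T:spectrum}, which concerns circles made up of finitely many \emph{components}, each either a copy of $\bZ$ or a point fixed by the suspension. That theorem also covers the metric completions computed by Cummings and Gratz \cite{CG}, in which only some accumulation points are added.

Murphy bounds generation times from above by forming cones along zig-zags of arcs. To obtain exact values we use ghost maps instead. An object $G$ determines a finite graph $\Gamma_G$, which records the pairs of components joined by a summand of $G$. We attach to this graph a number, its depth (Definition~\ref{D:depth}), which almost determines the generation time $\gt(G)$.

\begin{theorem}[Theorems~\ref{T:depth} and \ref{T:trees}]
Suppose that there are at least two components, and let $G$ be a generator. Then
\[
\depth\Gamma_G\leq\gt(G)\leq\depth\Gamma_G+1.
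\]
Suppose that the summands of $G$ form a non-crossing spanning tree. For each pair of consecutive components, count the edges on the path joining them, and subtract one if this path contains a fixed point. Then $\gt(G)$ is the maximum of these numbers and $1$.
\end{theorem}

The error term cannot be removed: in Section~\ref{S:example} we exhibit generators of $\cC_4$ with the same graph and different generation times.

The suspensions of $G$ need not form a contravariantly finite subcategory, so we test ghosts against only finitely many of them at a time. For a sufficiently large range we can find one suspension far to each side which avoids the endpoints of a given sequence of ghosts. Each of the two sees only the finite graph $\Gamma_G$, and comparing them detects the fixed points. The argument uses no description of the distinguished triangles.

\section{Conventions}

We fix a field $\bK$. Subcategories are full and closed under isomorphisms. If $\cA$ and $\cB$ are subcategories of a triangulated category, then $\cA*\cB$ consists of the direct summands of objects $T$ which admit a triangle $A\to T\to B\to\Sigma A$ with $A\in\cA$ and $B\in\cB$. This operation is associative on additive subcategories \cite{BvdB}.

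Intervals in a subset of the circle run anticlockwise, with $[a,a]=\{a\}$ and $(a,a]=\varnothing$. Inequalities, and the words ``before'' and ``after'', refer to the linear order of the interval under discussion.

\section{Preliminaries}

In this section $\cT$ is a $\bK$-linear, Hom-finite, Krull--Schmidt triangulated category with suspension $\Sigma$, and $G$ is an object of $\cT$.

\subsection{Generation time}

Set $\langle G\rangle_1=\add\{\Sigma^kG\mid k\in\bZ\}$ and $\langle G\rangle_{t+1}=\langle G\rangle_t*\langle G\rangle_1$ for $t\geq 1$.

\begin{definition}
The object $G$ is a \emph{generator} if $\cT=\bigcup_t\langle G\rangle_t$. Its \emph{generation time} $\gt(G)$ is the least $t\geq 0$ with $\langle G\rangle_{t+1}=\cT$, or $\infty$ if there is none. The \emph{Orlov spectrum} $\OSpec\cT$ is the set of finite generation times of objects of $\cT$.
\end{definition}

Thus, for $t\geq 1$, we have $\gt(G)\geq t$ if and only if some indecomposable object lies outside $\langle G\rangle_t$.

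\subsection{Ghosts}

For $N\geq 0$ set $\cG_N=\add\{\Sigma^kG\mid -N\leq k\leq N\}$. A morphism $f$ is an \emph{$N$-ghost} if $\Hom_\cT(U,f)=0$ for all $U\in\cG_N$. The following is a form of the ghost lemma \cite{Kelly} and its well-known converse, cf.\ \cite{Christensen} and \cite[Section~2]{BFK}.

\begin{lemma}\label{L:ghost}
Let $X$ be indecomposable and let $t\geq 1$. Then $X\notin\langle G\rangle_t$ if and only if for every $N\geq 0$ there are $N$-ghosts
\[
X=X_0\to X_1\to\dots\to X_t
\]
between indecomposable objects whose composition is non-zero.
\end{lemma}

\begin{proof}
The subcategory $\langle G\rangle_t$ is the union over $N$ of the $t$-fold products $\cG_N*\dots*\cG_N$. By induction on $t$, a composition of $t$ $N$-ghosts is sent to zero by $\Hom_\cT(U,-)$ for every $U$ in this product. If $X$ lies in the product, then taking $U=X$ shows that every such composition starting at $X$ vanishes.

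Conversely, suppose that for some $N$ all compositions as in the statement vanish. Since $\cT$ is Hom-finite, right $\cG_N$-approximations exist. Set $Y_0=X$ and choose triangles $U_j\to Y_j\to Y_{j+1}\to\Sigma U_j$ whose first map is such an approximation. Then $Y_j\to Y_{j+1}$ is an $N$-ghost, and so are its components between indecomposable summands. Hence $X\to Y_t$ is zero. By the octahedral axiom its cocone lies in the $t$-fold product, and $X$ is a summand of this cocone.
\end{proof}

\section{Arc categories}

\subsection{Marked circles}

\begin{definition}
A \emph{marked circle} is a subset $\cZ\subseteq S^1$ with a partition into finitely many intervals of $\cZ$, called \emph{components}. Each component is either a single point, called a \emph{fixed point}, or is order isomorphic to $\bZ$ and called a \emph{segment}. We require that there is at least one segment.
\end{definition}

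A point $z$ of a segment has a successor $z^+$ and a predecessor $z^-$. For a fixed point we set $z^+=z=z^-$. An \emph{arc} is a subset $\{x,y\}\subseteq\cZ$ with $y\notin\{x^-,x,x^+\}$.

\begin{definition}
An \emph{arc category} for $\cZ$ is a $\bK$-linear Krull--Schmidt triangulated category with the following properties.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item The isomorphism classes of indecomposable objects are the arcs, and $\Sigma\{x,y\}=\{x^-,y^-\}$.
\item The space of morphisms from $\{x,y\}$ to an arc $X'$ is one-dimensional if $X'=\{x',y'\}$ with $x'\in[x,y^-)$ and $y'\in[y,x^-)$. It is zero otherwise.
\item In this situation, a non-zero morphism $\{x,y\}\to\{x',y'\}$ factors through an arc $W$ if and only if $W$ has one endpoint in $[x,x']$ and the other in $[y,y']$.
\end{enumerate}
\end{definition}

The intervals $[x,y^-)$ and $[y,x^-)$ are disjoint, so the matching of endpoints in \textbf{A2} is unique. We rely on the following known examples.
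\begin{enumerate}
\item The category $\cC_n$ is an arc category with $n$ segments and no fixed points \cite{IT}. For $n=1$ it is the category studied in \cite{HJ}.
\item The category $\overline{\cC}_n$ is an arc category with $n$ segments alternating with $n$ fixed points. See \cite{PY}, and \cite[Section~1]{GM} for the factorisation rule.
\item The completion of $\cC_n$ with respect to the coaisle metric of a t-structure is a finite direct sum of arc categories \cite[Section~6]{CG}. The marked circle of each summand consists of some of the $n$ segments and some of the $n$ accumulation points, as prescribed by the t-structure.
\end{enumerate}

From now on $\cT$ is an arc category for a marked circle $\cZ$ with $m$ components, and $G$ is an object of $\cT$.

\subsection{Chains}

\begin{definition}
A \emph{chain of length $t$} starting at an arc $\{x_0,y_0\}$ consists of points
\[
x_0\leq x_1\leq\dots\leq x_t\ \text{ in }[x_0,y_0^-)\qquad\text{and}\qquad y_0\leq y_1\leq\dots\leq y_t\ \text{ in }[y_0,x_0^-).
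\]
For $1\leq j\leq t$ we set
\[
I_j=(x_j^+,y_{j-1}]\qquad\text{and}\qquad J_j=(y_j^+,x_{j-1}].
\]
The chain is \emph{$N$-invisible} if there is no $j$ for which an arc in $\cG_N$ has one endpoint in $I_j$ and the other in $J_j$.
\end{definition}

Each pair $\{x_j,y_j\}$ is an arc, and $y_0\in I_j$ and $x_0\in J_j$ for all $j$. The definition is symmetric under exchanging the letters $x$ and $y$.

\begin{proposition}\label{P:chains}
Let $X$ be an arc and let $t\geq 1$. Then $X\notin\langle G\rangle_t$ if and only if for every $N$ there is an $N$-invisible chain of length $t$ starting at $X$.
\end{proposition}

\begin{proof}
Morphism spaces between arcs have dimension at most one. So, by \textbf{A2}, \textbf{A3} and induction on $t$, arcs $X_0,\dots,X_t$ are connected by morphisms with non-zero composition if and only if we can write $X_j=\{x_j,y_j\}$ for a chain.

Apply this to three arcs $U$, $X_{j-1}$ and $X_j$. There is a non-zero composition $U\to X_{j-1}\to X_j$ if and only if $U=\{u,v\}$ and, going once around the circle,
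\[
u\leq x_{j-1}\leq x_j<v^-\leq v\leq y_{j-1}\leq y_j<u^-.
\]
This says that $u\in J_j$ and $v\in I_j$. The claim now follows from Lemma~\ref{L:ghost}.
\end{proof}

For fixed $N$, call a point \emph{remote} if it is a fixed point, or if it lies in a segment and comes after all endpoints of arcs of $\cG_N$ in that segment. Every segment has arbitrarily late remote points.

\begin{remark}\label{R:one}
If $m=1$, then $\OSpec\cT$ is empty. Indeed, identify $\cZ$ with $\bZ$ and let $\ell\geq 1$ bound the distance between the endpoints of any summand of $G$. Given $t$, put $x_j=j\ell$ and $y_0=t\ell+2$, and let $y_1=\dots=y_t\geq y_0$ be remote. This chain is $N$-invisible and its first arc does not depend on $N$. Hence $\gt(G)\geq t$ for all $t$.
\end{remark}

\section{The graph of a generator}

Throughout this section we assume that $m\geq 2$.

\subsection{Depth}

The \emph{graph} $\Gamma_G$ has the components of $\cZ$ as its vertices. Two distinct components are joined by an edge if some summand of $G$ has an endpoint in each. We call $\Gamma_G$ \emph{linked} if, whenever its vertices are split into two non-empty cyclic intervals, some edge joins the two. A linked graph need not be connected, as its edges may cross.

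\begin{definition}\label{D:depth}
The \emph{depth} of $\Gamma_G$ is the supremum of the integers $s\geq 0$ with the following property. The vertices can be split into intervals
\[
\mathsf{C}',\ \mathsf{A}_1,\dots,\mathsf{A}_s,\ \mathsf{C},\ \mathsf{B}_1,\dots,\mathsf{B}_s,
\]
in this cyclic order, of which only $\mathsf{C}$ and $\mathsf{C}'$ are required to be non-empty, such that for each $1\leq j\leq s$ no edge joins
\[
\mathsf{I}_j=\bigcup_{i>j}\mathsf{A}_i\cup\mathsf{C}\cup\bigcup_{i<j}\mathsf{B}_i
\qquad\text{to}\qquad
\mathsf{J}_j=\bigcup_{i>j}\mathsf{B}_i\cup\mathsf{C}'\cup\bigcup_{i<j}\mathsf{A}_i.
\]
\end{definition}

\begin{lemma}\label{L:lower}
We have $\gt(G)\geq\depth\Gamma_G$. If $G$ is a generator, then $\Gamma_G$ is linked.
\end{lemma}

\begin{proof}
Take a splitting as in Definition~\ref{D:depth} with $s\geq 1$. Choose $x_0$ in the last component of $\mathsf{C}'$ and $y_0$ in the last component of $\mathsf{C}$. Given $N$, choose a remote point in each component, not before $x_0$ or $y_0$ if it shares a component with one of them. For $j\geq 1$ let $x_j$ be the chosen point in the last component of $\mathsf{C}'\cup\mathsf{A}_1\cup\dots\cup\mathsf{A}_j$. Define $y_j$ in the same way from $\mathsf{C}\cup\mathsf{B}_1\cup\dots\cup\mathsf{B}_j$.

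These points form a chain. If an endpoint of an arc of $\cG_N$ lies in $I_j$, then its component lies in $\mathsf{I}_j$, and likewise for $J_j$ and $\mathsf{J}_j$. So the chain is $N$-invisible, and $\{x_0,y_0\}\notin\langle G\rangle_s$ by Proposition~\ref{P:chains}.

If $\Gamma_G$ is not linked, then we may take all $\mathsf{A}_j$ and $\mathsf{B}_j$ to be empty. One arc $\{x_0,y_0\}$ then works for every $s$, so $G$ is not a generator.
\end{proof}

\subsection{Early and late copies}\label{SS:copies}

We now work towards an upper bound. In this subsection we assume that $\Gamma_G$ is linked, and we fix an integer $t\geq 2$ and an arc $\{x_0,y_0\}\notin\langle G\rangle_t$. Let $K$ be the component of $x_0$ and $L$ the component of $y_0$.

Identify each segment with $\bZ$. Choose $D\geq 1$ such that $x_0$, $y_0$ and all endpoints of summands of $G$ are fixed points or have coordinate in $[-D,D]$. Put
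\[
N=4D+4(t+1)(2D+1)+1,
\]
and fix an $N$-invisible chain of length $t$ starting at $\{x_0,y_0\}$.

For $r\in\bZ$ and a segment $P$, let $P(r)$ be the interval $[r-D,r+D]$ in $P$. For a fixed point $P$, let $P(r)=P$. Call $r$ \emph{free} if no $P(r)$, with $P$ a segment, contains any of the points $x_j$, $x_j^+$, $y_j$ and $y_j^+$. At most $4(t+1)(2D+1)$ integers are not free, so there are free integers $r_1$ and $r_2$ with
\[
-N\leq r_1<-4D\qquad\text{and}\qquad 4D<r_2\leq N.
\]
We call $P^<=P(r_1)$ the \emph{early copy} and $P^>=P(r_2)$ the \emph{late copy} of the component $P$. They coincide if and only if $P$ is a fixed point. If $PQ$ is an edge of $\Gamma_G$, then $\cG_N$ contains an arc from $P^<$ to $Q^<$ and an arc from $P^>$ to $Q^>$.

The chain divides $\cZ$ into the possibly empty intervals
\[
C'=(y_t,x_0],\qquad A_j=(x_{j-1},x_j],\qquad C=(x_t,y_0],\qquad B_j=(y_{j-1},y_j]\qquad(1\leq j\leq t).
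\]
We give their points the \emph{positions} $\frac12$, $j$, $t+\frac12$ and $t+j$ in $\bR/2t\bZ$, respectively. By freeness, each early or late copy has a single position. Moreover, such a copy is contained in $I_j$ if its position lies in $(j,j+t)$, and in $J_j$ if its position lies in $(j+t,j+2t)$. An integer position is \emph{vacant} if no late copy has this position.

\begin{lemma}\label{L:short}
The following hold.
\begin{enumerate}
\item If $PQ$ is an edge, then the positions of $P^>$ and $Q^>$ are the ends of an interval of length at most $1$ with no integer in its interior.
\item Two vacant positions cannot separate the positions of two late copies.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a shortest interval between the positions of $P^>$ and $Q^>$. If its interior contains an integer, then this integer and its antipode separate the two positions. They are $j$ and $j+t$ for some $1\leq j\leq t$, so an arc of $\cG_N$ joins $I_j$ to $J_j$. This is impossible, which proves (i). By (i), no edge joins components whose late copies are separated by two vacant positions. As $\Gamma_G$ is linked, (ii) follows.
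\end{proof}

We also need the suspensions of $G$ which end at $x_0$ or $y_0$. Since $\Gamma_G$ is linked, there is an edge at $K$. Let $U$ be a summand of $G$ giving an edge $KK'$. Then $\Sigma^kU=\{x_0,v\}$ for some $|k|\leq 2D$ and some $v\in K'$. We call $v$ a \emph{partner} of $x_0$. If $K'$ is a segment, then $v$ has coordinate in $[-3D,3D]$, so it lies between the early and the late copy of $K'$. Since $x_0$ lies in every $J_j$, the point $v$ lies in no $I_j$. The same applies to a partner $u$ of $y_0$, and we obtain
\begin{equation}\label{E:partners}
v\in(y_{t-1},x_1^+]\qquad\text{and}\qquad u\in(x_{t-1},y_1^+].
\end{equation}

\begin{lemma}\label{L:location}
We have $K\neq L$. Moreover, $K^>\subseteq C'\cup A_1$ and $L^>\subseteq C\cup B_1$.
\end{lemma}

\begin{proof}
Suppose that $K=L$. This component is then a segment, and by symmetry we may assume that $y_0$ comes before $x_0$ in it. Use the same summand of $G$ to choose partners $v$ of $x_0$ and $u$ of $y_0$. They lie in one component $K'\subseteq(x_0,y_0)$. In the interval $[x_0,y_0]$, (\ref{E:partners}) gives
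\[
x_1\leq x_{t-1}<u\leq v\leq x_1^+.
\]
Hence $u=v=x_1^+\neq x_1$, so $K'$ is a segment. But then $v-u=x_0-y_0\neq 0$, a contradiction.

By symmetry it remains to locate $K^>$. If $K$ is a fixed point, then $K^>=\{x_0\}\subseteq C'$. Otherwise let $v\in K'$ be a partner of $x_0$. If $v\in(x_0,x_1^+]$, then $K^>\subseteq(x_0,v)\subseteq A_1$. If $v\in(y_{t-1},x_0)$, then the late copy of $K'$ lies in $[v,x_0)\subseteq B_t\cup C'$. By Lemma~\ref{L:short}(i) we then have
\[
K^>\subseteq B_{t-1}\cup B_t\cup C'\cup A_1.
\]
If $K^>$ lay in $B_{t-1}\cup B_t$, then the part of $K$ between $x_0$ and $K^>$ would contain $y_0$. This contradicts $K\neq L$.
\end{proof}

The next lemma is where the early copies are needed.

\begin{lemma}\label{L:segments}
Let $K=Q_0,Q_1,\dots,Q_t$ be a path in $\Gamma_G$ such that $Q_j^>\subseteq A_{j+1}$ for $0\leq j<t$ and $Q_t^>\subseteq C\cup B_1$. Then every $Q_j$ is a segment.
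\end{lemma}

\begin{proof}
The component $Q_0$ meets $A_1$ and contains $x_0\notin A_1$, so it is a segment. For $1\leq j\leq t$ we show that $Q_j^<\subseteq A_j$. This suffices, since it gives $Q_j^<\neq Q_j^>$. Note that the late copies occur in $(x_0,y_1]$ in the order of their indices, and that $Q_j^<$ lies after $Q_{j-1}^>$ and not after $Q_j^>$.

Let $v\in Q_1$ be a partner of $x_0$. It lies in $(x_0,x_2]$, and hence in $(x_0,x_1^+]$ by (\ref{E:partners}). Thus $Q_1^<\subseteq(x_0,x_1^+]$. If $x_1^+\neq x_1$, then $x_1^+\notin Q_1^<$ by freeness. In either case $Q_1^<\subseteq A_1$.

Now suppose that $Q_j^<\subseteq A_j$ for some $1\leq j<t$. Then $Q_j^<\subseteq J_{j+1}$, so $Q_{j+1}^<$ is not contained in $I_{j+1}$. Its position lies in $[j+1,t+1]$ but not in $(j+1,j+1+t)$, and therefore equals $j+1$.
\end{proof}

\begin{proposition}\label{P:upper}
We have $t\leq\depth\Gamma_G+1$ and $t\leq m-1$. If $t=m-1$, then $\cZ$ has no fixed points.
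\end{proposition}

\begin{proof}
Sort the components according to which of the intervals
\[
C'\cup A_1,\ A_2,\dots,A_t,\ C\cup B_1,\ B_2,\dots,B_t
\]
contains their late copy. By Lemma~\ref{L:location} and invisibility, this is a splitting as in Definition~\ref{D:depth} with $s=t-1$. This proves the first inequality.

For $2\leq a,b\leq t$ the positions $a$ and $t+b$ separate $K^>$ from $L^>$. By Lemma~\ref{L:short}(ii) they are not both vacant. So, after exchanging $x$ and $y$ if necessary, none of the positions $2,\dots,t$ is vacant. Together with $K$ and $L$, this accounts for at least $t+1$ components.

Suppose that there are no others. Then the position $2t$ is vacant. If $K^>$ had position $\frac12$, then the position $1$ would be vacant too, contradicting Lemma~\ref{L:short}(ii). So we can number the components $K=Q_0,\dots,Q_t=L$ in such a way that $Q_j^>$ has position $j+1$ for $j<t$. By Lemma~\ref{L:short}(i) every edge has the form $Q_jQ_{j+1}$. Since $\Gamma_G$ is linked, all these edges are present. Lemma~\ref{L:segments} now shows that every component is a segment.
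\end{proof}

\subsection{Generation time and depth}

\begin{theorem}\label{T:depth}
An object $G$ is a generator if and only if $\Gamma_G$ is linked. In this case
\[
\depth\Gamma_G\leq\gt(G)\leq\depth\Gamma_G+1\qquad\text{and}\qquad 1\leq\gt(G)\leq m-1.
\]
If in addition $\cZ$ has a fixed point and $m\geq 3$, then $\gt(G)\leq m-2$.
\end{theorem}

\begin{proof}
Suppose that $\Gamma_G$ is linked. Proposition~\ref{P:upper} applies to every integer $t$ with $2\leq t\leq\gt(G)$. This gives all the upper bounds, and in particular shows that $G$ is a generator. Since $\cZ$ contains a segment, there are infinitely many $\Sigma$-orbits of arcs, so $\gt(G)\geq 1$. The remaining statements are Lemma~\ref{L:lower}.
\end{proof}

\begin{remark}
For $\cC_n$, the generators can also be read off from the classification of thick subcategories by Gratz and Zvonareva \cite{GZ}. For $\overline{\cC}_n$, a classification of the generators and the bound $m-2=2n-2$ are due to Murphy \cite{Murphy}.
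\end{remark}

\section{Orlov spectra}

\subsection{Non-crossing trees}

Let $m\geq 2$, and draw the components of $\cZ$ as the vertices of a convex polygon.

\begin{definition}
An object $G$ is a \emph{tree generator} if it has exactly $m-1$ indecomposable summands and $\Gamma_G$ is a spanning tree no two of whose edges cross. A \emph{side} is a pair $(P,P')$ of components such that $P'$ immediately follows $P$. Suppose that the path in $\Gamma_G$ between $P$ and $P'$ has $e$ edges. The \emph{weight} of the side is $e-1$ if one of the $e+1$ vertices of this path is a fixed point, and $e$ otherwise.
\end{definition}

A spanning tree is linked, so a tree generator is a generator. Each of its edges comes from exactly one summand.

\begin{theorem}\label{T:trees}
Let $G$ be a tree generator and let $w$ be the largest weight of a side. Then $\gt(G)=\max\{1,w\}$.
\end{theorem}

\begin{proof}
We first show that $\gt(G)\geq w$. Let $(Q_e,Q_0)$ be a side with path $Q_0,\dots,Q_e$. As $\Gamma_G$ is a non-crossing tree, these vertices occur in anticlockwise order, and every edge has both ends in one of the intervals $[Q_i,Q_{i+1}]$ of components. Taking
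\[
\mathsf{C}'=\{Q_0\},\qquad\mathsf{A}_j=(Q_{j-1},Q_j],\qquad\mathsf{C}=(Q_{e-1},Q_e],\qquad\mathsf{B}_j=\varnothing
\]
shows that the depth is at least $e-1$. Hence $\gt(G)\geq e-1$.

Suppose that every $Q_i$ is a segment. Choose $x_j\in Q_j$ for $0\leq j\leq e$ such that each $\{x_{j-1},x_j\}$ is a suspension of a summand of $G$, and put $y_0=(x_e^+)^+$. Given $N$, let $y_1=\dots=y_e\geq y_0$ be a remote point of $Q_e$. An arc of $\cG_N$ joining $J_j$ to $I_j$ would give an edge from $[Q_0,Q_{j-1}]$ to $[Q_j,Q_e]$, and so would be a suspension of $\{x_{j-1},x_j\}$. Its endpoint in $Q_{j-1}$ would be at most $x_{j-1}$, while its endpoint in $Q_j$ would be greater than $x_j^+$. This is impossible. So the chain is $N$-invisible, and $\gt(G)\geq e$.

For the reverse inequality, suppose that $t=\gt(G)\geq 2$, and adopt the notation of Section~\ref{SS:copies}. Define the \emph{length} of a side $(P,P')$ to be the increase in position from the late copy of $P$ to that of $P'$. The lengths of all sides add up to $2t\geq 4$. Each edge divides the sides into two cyclic intervals. By Lemma~\ref{L:short}(i), exactly one of these has total length at most $1$, and we say that the edge \emph{covers} the sides in it.

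Two edges cannot together cover all sides. Since they do not cross, the sets they cover are therefore nested or disjoint. Call an edge \emph{outer} if the set it covers is maximal. If all sides were covered, then the outer edges would form a cycle. If two sides were uncovered, then $\Gamma_G$ would be disconnected. Hence exactly one side $(Q_e,Q_0)$ is uncovered, and the outer edges form its path $Q_0,\dots,Q_e$.

Order the components linearly from $Q_0$ to $Q_e$. By symmetry we may assume that $K$ comes before $L$. Lift the positions of the late copies to $\bR$ along this order, so that $K^>$ has position $\frac12$ or $1$, and $L^>$ has position $t+\frac12$ or $t+1$. The path starts at a position at most $1$ and ends at a position at least $t+\frac12$. By Lemma~\ref{L:short}(i) it never jumps over an integer. So it has a vertex at each of the positions $1,\dots,t$ and a further vertex beyond them, which gives $e\geq t$.

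If $e>t$, then the side has weight at least $t$. If $e=t$, then $Q_j^>\subseteq A_{j+1}$ for $j<t$, and $Q_t^>\subseteq C\cup B_1$. As $K$ does not come before $Q_0$, its late copy also lies in $A_1$, and $Q_0^>$ lies after $x_0$ and not after $K^>$. This forces $Q_0=K$. By Lemma~\ref{L:segments} the path has no fixed points, so the side has weight $t$. In both cases $w\geq t$.
\end{proof}

\begin{remark}
In $\overline{\cC}_n$ every side contains a fixed point. So for $n\geq 2$ the generation time of a tree generator is one less than the largest distance in the tree between consecutive components.
\end{remark}

\subsection{The spectrum}

For a marked circle $\cZ$ with $m\geq 2$ components, set
\[
u(\cZ)=\begin{cases}
m-1&\text{if $\cZ$ has no fixed points},\\
\max\{1,m-2\}&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{T:spectrum}
Let $\cT$ be an arc category for a marked circle $\cZ$ with at least two components. Then
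\[
\OSpec\cT=\{1,\dots,u(\cZ)\}.
\]
\end{theorem}

\begin{proof}
One inclusion is Theorem~\ref{T:depth}. If $\Gamma_G$ is the complete graph, then its depth is $0$, and the same theorem gives $\gt(G)=1$. It remains to realise each $t$ with $2\leq t\leq u(\cZ)$.

Number the components $P_1,\dots,P_m$ anticlockwise. For $2\leq k\leq m-1$, let $G_k$ be a tree generator with edges
\[
P_1P_2,\ \dots,\ P_{k-1}P_k\qquad\text{and}\qquad P_kP_j\quad(k<j\leq m).
\]
The path of the side $(P_m,P_1)$ has $k$ edges and contains $P_k$. The path of any other side has at most two edges. If there are no fixed points, then $\gt(G_t)=t$ by Theorem~\ref{T:trees}. Otherwise choose the numbering so that $P_{t+1}$ is a fixed point. Then $\gt(G_{t+1})=t$.
\end{proof}

\begin{corollary}\label{C:main}
For $n\geq 2$ we have $\OSpec\cC_n=\{1,\dots,n-1\}$ and $\OSpec\overline{\cC}_n=\{1,\dots,2n-2\}$.
\end{corollary}

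\begin{proof}
The first category has $n$ components and no fixed points. The second has $2n$ components, $n$ of which are fixed points.
\end{proof}

\begin{corollary}
Let $\mathfrak{S}$ be a non-zero completion of $\cC_n$ with respect to a coaisle metric, and write it as a direct sum of arc categories for marked circles $\cZ_1,\dots,\cZ_r$. If some $\cZ_i$ has only one component, then $\OSpec\mathfrak{S}$ is empty. Otherwise
\[
\OSpec\mathfrak{S}=\{1,\dots,\max_i u(\cZ_i)\}.
\]
\end{corollary}

\begin{proof}
The generation time of an object in a direct sum of triangulated categories is the maximum of the generation times of its projections. Apply Remark~\ref{R:one} and Theorem~\ref{T:spectrum}.
\end{proof}

\section{An example}\label{S:example}

We show that the graph of a generator does not determine its generation time. Consider $\cC_4$, with segments $P_1,\dots,P_4$ in anticlockwise order, and write $a_i$ for the point of $P_i$ with coordinate $a\in\bZ$. For $h\in\bZ$ set
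\[
G(h)=\{0_1,0_2\}\oplus\{0_2,0_3\}\oplus\{0_3,0_4\}\oplus\{0_4,h_1\}.
\]
For every $h$ the graph is a square. We claim that
\[
\gt(G(h))=\begin{cases}2&\text{if }h\leq 0,\\ 1&\text{if }h>0.\end{cases}
\]

The square has depth $1$. Indeed, a splitting with $s\geq 1$ must have two opposite vertices as $\mathsf{C}$ and $\mathsf{C}'$. The other two vertices are adjacent to both, so they must lie in $\mathsf{A}_j\cup\mathsf{B}_j$ for every $j$. This is possible precisely for $s=1$. By Theorem~\ref{T:depth} the generation time is $1$ or $2$.

For $h\leq 0$ consider the chain
\[
(x_0,x_1,x_2)=(0_1,(-1)_2,(-2)_3),\qquad(y_0,y_1,y_2)=(0_3,(-1)_4,(-2)_1).
\]
Its intervals are
\[
I_1=(0_2,0_3],\quad J_1=(0_4,0_1],\quad I_2=((-1)_3,(-1)_4],\quad J_2=((-1)_1,(-1)_2].
\]
No suspension of the first three summands joins $I_j$ to $J_j$. A suspension $\{k_4,(k+h)_1\}$ of the fourth could only do so for $j=2$ and $k\leq-1<k+h$, which is impossible. So the chain is $N$-invisible for all $N$, and the generation time is $2$.

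Conversely, suppose that some arc $\{x_0,y_0\}$ lies outside $\langle G(h)\rangle_2$. By Lemmas~\ref{L:short} and \ref{L:location}, its endpoints lie in opposite segments. Rotating the labels of the segments and translating their coordinates brings $G(h)$ back to the same form, up to suspending its summands. So we may assume that $x_0=a_1$ and $y_0=b_3$.

Take an $N$-invisible chain of length $2$ starting at this arc, with $N$ large. The arcs $\{a_1,a_2\}$ and $\{b_3,b_4\}$ force $a_2\in(x_0,x_1^+]$ and $b_4\in(y_0,y_1^+]$. Hence
\[
[a_1,(a-1)_2]\subseteq J_2\qquad\text{and}\qquad[b_3,(b-1)_4]\subseteq I_2.
\]
The arc $\{(a-1)_2,(a-1)_3\}$ now gives $a\leq b$, and the arc $\{(b-1)_4,(b-1+h)_1\}$ gives $b+h\leq a$. Therefore $h\leq 0$.

\end{document}
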